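\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\restatename}{}
\newtheorem*{restated}{\restatename}
\newenvironment{restate}[2]{\renewcommand{\restatename}{#1~\ref{#2}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EMod}{\mathrm{Mod}^{\pm}}
\DeclareMathOperator{\pos}{pos}

\title{Embeddings between polygonalisation complexes}
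\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Disarlo and Tang proved that, generically, isomorphisms between polygonalisation complexes come from homeomorphisms.
We extend this to embeddings, for any source surface of complexity at least two and any target.
Every embedding comes from a subsurface, in the sense that it agrees with a homeomorphism on non-separating arcs up to sliding their endpoints along the boundary.
We deduce exactly when one polygonalisation complex embeds in another.
In equal dimensions no sliding occurs, even for locally injective maps.
In larger dimension, if there is one embedding then there are uncountably many, in contrast with flip graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns maps between polygonalisation complexes.
For a surface $S$ with marked points, $\pol(S)$ is the cube complex whose vertices are the multiarcs that cut $S$ into polygons and whose edges record the addition of one arc.
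Bell, Disarlo and Tang introduced it as a model for the mapping class group and identified its hyperplanes with the arcs of $S$.
They then proved that it is rigid: with finitely many exceptions, $\pol(S)$ determines $S$ and has automorphism group $\EMod(S)$ \cite[Theorems~3.18 and~4.7]{BDT}.

We replace isomorphisms by embeddings $\pol(S) \to \pol(S')$, where $S'$ is arbitrary.
Suppose that a multiarc $C$ cuts $S'$ into a surface $\Sigma$ and some polygons, and that $h \colon S \to \Sigma$ is a homeomorphism.
Then $P \mapsto C \cup h(P)$ is an embedding, which we call \emph{standard}.
Aramayona, Koberda and Parlier showed that, outside of a few small surfaces, every embedding between flip graphs has this form \cite[Theorem~1.1]{AKP}.
See \cite{Shinkle} for a finite version and \cite{PW} for multiarc graphs.

The corresponding statement for polygonalisation complexes is false (Proposition~\ref{prop:slit}).
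Our main result is what holds in its place.
Let $S^\circ$ be $S$ with its boundary and marked points deleted.
The \emph{ends} of $S$ are those of $S^\circ$, so each is an interior marked point or a boundary component.
The \emph{weight} of an end is zero in the first case and its number of marked points in the second.
If $S$ has genus $g$ and $n$ ends then its \emph{complexity} is $\xi(S) = 3g - 3 + n$.

\begin{restate}{Theorem}{thrm:main}
Suppose that $\xi(S) \geq 2$ and that $\phi \colon \pol(S) \to \pol(S')$ is an embedding.
Then there is a multiarc $C$ cutting $S'$ into a connected surface $\Sigma$ and possibly some polygons, and a homeomorphism $h \colon S^\circ \to \Sigma^\circ$, such that:
\begin{enumerate}
\item $\phi(P) = C \cup \{\psi(\alpha) : \alpha \in P\}$ whenever $P$ has no separating arc, where $\psi(\alpha)$ is an arc of $\Sigma$ that is properly isotopic to $h(\alpha)$ in $\Sigma^\circ$; and
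\item $h$ does not decrease the weight of any end.
\end{enumerate}
\end{restate}

Call $\Sigma$ an \emph{enlargement} of $S$ if they have the same genus and some bijection from the ends of $S$ to those of $\Sigma$ does not decrease weights.

\begin{restate}{Theorem}{thrm:criterion}
Suppose that $\xi(S) \geq 2$.
Then $\pol(S)$ embeds in $\pol(S')$ if and only if cutting $S'$ along some (possibly empty) multiarc gives an enlargement of $S$.
When $\partial S = \emptyset$ this happens if and only if
\[ g \leq g' \quad \textrm{and} \quad g + n \leq g' + n', \]
where $S'$ has genus $g'$ and $n'$ ends.
\end{restate}

Let $F(S)$ be the number of triangles in a triangulation, so $\dim \pol(S) = F(S) - 1$.
When the dimension does not increase, local injectivity suffices for full rigidity.

\begin{restate}{Theorem}{thrm:immersion}
Suppose that $F(S) \geq 3$, that $S$ is not the once-punctured triangle and that $F(S') \leq F(S)$.
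Then every immersion $\pol(S) \to \pol(S')$ is a standard embedding.
In particular, every immersion $\pol(S) \to \pol(S)$ is induced by a unique element of $\EMod(S)$.
\end{restate}

The bound on $F(S')$ is sharp for every pair of surfaces in Theorem~\ref{thrm:criterion}.

\begin{restate}{Corollary}{cor:dichotomy}
Suppose that $\xi(S) \geq 2$ and that $\pol(S)$ embeds in $\pol(S')$.
Either $F(S') = F(S)$ and every embedding is standard, or $F(S') > F(S)$ and there are uncountably many non-standard embeddings.
\end{restate}

As in \cite{Aramayona} and \cite{AKP}, we begin by finding the multiarc $C$.
However, an embedding need not send triangulations to triangulations, so the rigidity of flip graphs is not available.
Instead we use the hyperplanes of $\pol(S)$ to show that an embedding respects the mod~$2$ homology classes of arcs.
This lets us recognise triangles, from which we assemble a homeomorphism in the manner of \cite{IM}.

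Theorem~\ref{thrm:main} does not extend to separating arcs (Remark~\ref{rem:separating}) or to $\xi(S) = 1$, and Theorem~\ref{thrm:immersion} fails for the once-punctured triangle (Appendix~\ref{sec:exceptions}).
We do not classify the embeddings with $\xi(S) \leq 1$ and $F(S') > F(S)$.

\section{Preliminaries}

\subsection{Objects}

We follow the conventions of \cite{BDT}.
Surfaces are compact and oriented, with a finite non-empty set of marked points meeting every boundary component.
They are connected unless obtained by cutting.
Interior marked points are \emph{punctures}.
Arcs join marked points, are essential and are taken up to isotopy.
They are \emph{disjoint} if their interiors can be made so.
We write $\calA(S)$ for the set of arcs and $\calN(S)$ for the set of non-separating ones.

Let $w(e)$ be the weight of the end $e$ and let $p$ be the sum of the weights.
The \emph{rank} of $S$ is $r = 2g + n - 1$.
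A triangulation has
\[ E(S) = 3r - 3 + p \ \textrm{arcs} \quad \textrm{and} \quad F(S) = 2r - 2 + p \ \textrm{triangles}, \]
and we always assume that $F(S) \geq 1$.
Note that $\xi(S) \geq 2$ if and only if $r \geq 4$ or $(g,n) = (1,2)$.

For a multiarc $\sigma$, let $S_\sigma$ be $S$ cut along $\sigma$.
Its arcs are the arcs of $S$ that are disjoint from $\sigma$ and not in $\sigma$.
If every component of $S_\sigma$ is a polygon then $\sigma$ is a \emph{polygonalisation}.
The complex $\pol(S)$ is connected, since the flip graph is.

An \emph{immersion} $\pol(S) \to \pol(S')$ is a map of $1$--skeleta that sends edges to edges and is injective on the edges at each vertex.
An \emph{embedding} is an injective immersion.
Embeddings extend over the cubes, but we only use the $1$--skeleta.

\subsection{Homology}

Let $H(S) = H^1(S^\circ; \FF)$, a vector space of dimension $r$.
Counting intersections with an arc $\alpha$ defines a class $[\alpha] \in H(S)$.
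For each multiarc $\sigma$ there is an exact sequence
\[ 0 \to H^0(S^\circ;\FF) \to H^0(S_\sigma^\circ;\FF) \to \FF^{\sigma} \to H(S) \to H(S_\sigma) \to 0. \]
Write $\langle \sigma \rangle$ for the span of the classes of $\sigma$.
We use the following consequences freely:
\begin{itemize}
\item $S_\sigma$ has $1 + |\sigma| - \dim \langle \sigma \rangle$ components, so $\alpha \in \calN(S)$ if and only if $[\alpha] \neq 0$;
\item $H(S)/\langle \sigma \rangle$ is the direct sum of the spaces $H(Y)$ over the components $Y$ of $S_\sigma$;
\item $\sigma$ is a polygonalisation if and only if $\langle \sigma \rangle = H(S)$.
\end{itemize}
In particular, the minimal polygonalisations are those whose classes form a basis.
These have a single polygon.

Call a multiarc \emph{bridgeless} if each of its arcs is non-separating.
For a polygonalisation this says that the dual graph has no bridge.
If $F(S) \geq 2$ then a bridgeless triangulation has no folded triangle, so deleting any one of its arcs leaves a polygonalisation.

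\begin{lemma}
\label{lem:bridgeless}
Suppose that $S$ is not a polygon and let $\sigma$ be a bridgeless multiarc.
Then $\sigma$ lies in a bridgeless triangulation.
Any two bridgeless triangulations containing $\sigma$ are joined by a sequence of such triangulations in which consecutive terms intersect in a polygonalisation.
\end{lemma}

\begin{proof}
Let $\calT \supseteq \sigma$ be a maximal bridgeless multiarc.
A non-separating arc of a component of $S_\calT$ is non-separating in $S$, so $\calT$ is a polygonalisation.
Suppose that a polygon $R$ of $\calT$ has at least four sides.
Some embedded cycle of the dual graph passes through $R$, and some diagonal of $R$ separates the sides by which it enters and leaves.
This diagonal crosses a closed curve once and so is non-separating, contradicting maximality.

The polygonalisations containing $\sigma$ span a product of polygonalisation complexes, which is connected.
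Join the two triangulations by a path in it.
Delete all separating arcs from each vertex of the path, which does not change its span, and extend each result to a bridgeless triangulation.
\end{proof}

\subsection{Hyperplanes}

Label the edge from $P$ to $P \cup \{\alpha\}$ by $\alpha$ and direct it towards the larger set.
As in any graph of sets that differ by single elements, opposite edges of an embedded $4$--cycle have the same label and direction.
Such pairs of edges generate the relation of being \emph{parallel}.

\begin{theorem}[{\cite[Theorem~3.8]{BDT}}]
\label{thrm:BDT}
If $F(S) \geq 3$ then every arc labels an edge of $\pol(S)$, and any two edges with the same label are parallel. \qed
\end{theorem}

Let $\one_Q$ denote the indicator function of an arc or a set of arcs $Q$.

\begin{lemma}[Label lemma]
\label{lem:label}
Suppose that $F(S) \geq 3$ and that $\phi \colon \pol(S) \to \pol(S')$ is an immersion.
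There are maps $\psi \colon \calA(S) \to \calA(S')$ and $\epsilon \colon \calA(S) \to \{\pm 1\}$ and a finitely supported $u \colon \calA(S') \to \ZZ$ such that
\[ \one_{\phi(P)} = u + \sum_{\alpha \in P} \epsilon(\alpha) \one_{\psi(\alpha)} \]
for every $P \in \pol(S)$.
Moreover, $\psi$ is injective on every bridgeless multiarc.
\end{lemma}

\begin{proof}
An immersion sends embedded $4$--cycles to embedded $4$--cycles.
By Theorem~\ref{thrm:BDT}, the difference $\one_{\phi(P \cup \{\alpha\})} - \one_{\phi(P)}$ therefore depends only on $\alpha$.
Write it as $\epsilon(\alpha) \one_{\psi(\alpha)}$.
The formula follows because $\pol(S)$ is connected.
The arcs of a bridgeless triangulation $\calT$ label distinct edges at $\calT$.
Their images are distinct edges at $\phi(\calT)$ and so have distinct labels.
Now apply Lemma~\ref{lem:bridgeless}.
\end{proof}

\section{Slitting a marked point}
\label{sec:slit}

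To \emph{slit} a marked point $x$ is to replace it by a boundary segment.
A puncture becomes a boundary component with one marked point, and a marked point on the boundary becomes two adjacent ones.
This raises one weight by one, so the enlargements of $S$ are exactly the surfaces obtained from it by repeated slitting.

The following construction adapts the well-known way of embedding a curve complex in that of a surface with one more puncture, by placing the puncture off all simple geodesics \cite{BS} \cite{RS}.

\begin{proposition}
\label{prop:slit}
If $S^+$ is obtained by slitting a marked point of $S$ then $\pol(S)$ embeds in $\pol(S^+)$.
If $\xi(S) \geq 2$ then it does so in uncountably many ways.
\end{proposition}

\begin{proof}
Give the complement of the marked points a complete finite-area hyperbolic metric with geodesic boundary, and represent all arcs by geodesics.
The geodesic rays tending to $x$ are parametrised by a circle or a closed interval $J$.
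Replace $x$ by $J$.
The ends of arcs at $x$ then land in a countable set $Z \subseteq J$.

Choose an interior point $t \in J - Z$ and a small open interval $I$ about $t$.
Collapsing each component of $J - I$ to a marked point gives $S^+$, and we identify the surfaces obtained from different intervals by isotopy.
Once $I$ is small enough to miss the ends of $\alpha$, this arc determines an arc $\alpha^t$ of $S^+$ independent of $I$.
Collapsing the new boundary segment recovers $\alpha$.
Hence $\alpha^t$ is essential and $\alpha \mapsto \alpha^t$ is injective.
This map preserves disjointness and classes in $H(S) = H(S^+)$.
It therefore sends polygonalisations to polygonalisations and defines an embedding $\phi_t$.

Now suppose that $\xi(S) \geq 2$.
The end containing $x$ is a hole of an essential four-holed sphere in $S^\circ$.
This sphere contains an arc from that hole to itself for each rational slope, and these arcs leave the hole in the order of their slopes.
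They give a densely ordered infinite subset $Z_0$ of $Z$, which we may take to lie in an interval of $J$.
Let $t$ vary in this interval, identifying the copies of $S^+$ by sliding $I$.
If a point of $Z_0$ between $t$ and $t'$ is an end of $\alpha$, then $\alpha^{t'}$ is obtained from $\alpha^t$ by sliding one or both ends across the new segment.
This changes the arc, since in the universal cover it joins the same two lifts of ends at different marked points.
So $\phi_t \neq \phi_{t'}$.
Finally, $Z_0$ has uncountably many Dedekind cuts, and all but countably many are given by points of $J - Z$.
\end{proof}

Suppose that $r \geq 2$.
Let $\bar{S}$ be the surface obtained by collapsing each boundary component of $S$ to a puncture, so that $\bar{S}^\circ = S^\circ$.
Each $\alpha \in \calN(S)$ becomes an arc $\bar\alpha \in \calN(\bar{S})$, and we call $\alpha$ a \emph{lift} of $\bar\alpha$.
Two arcs are lifts of the same arc exactly when they are properly isotopic in $S^\circ$.
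Since $S$ is obtained from $\bar{S}$ by slitting, the proof above gives a choice of lifts
\begin{equation}
\label{eq:section}
s \colon \calN(\bar{S}) \to \calN(S)
\end{equation}
that preserves disjointness.

\section{From embeddings to homeomorphisms}

\begin{definition}
Let $\Sigma$ be a possibly disconnected surface.
A map $\psi \colon \calN(S) \to \calA(\Sigma)$ is \emph{linear} if it sends disjoint arcs to disjoint or equal arcs, and there is an isomorphism $L \colon H(S) \to H(\Sigma)$ with $[\psi(\alpha)] = L[\alpha]$ for all $\alpha$.
\end{definition}

We show that embeddings give linear maps, and then that linear maps give homeomorphisms.

\subsection{The invariant multiarc}

Let $G \subseteq S$ be the dual graph of a bridgeless triangulation $\calT$.
Its cycle space is $H_1(S^\circ; \FF) \subseteq \FF^\calT$.
Regard an embedded cycle $z$ of $G$ as a subset of $\calT$.
Then $\calT - z$ cuts $S$ into triangles and one surface of rank one.
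If this surface is an annulus then we call $z$ \emph{annular}.
Otherwise it is a once-punctured polygon, and $z$ bounds a once-punctured disc that is a component of $S - G$.

\begin{lemma}
\label{lem:annular}
If $\xi(S) \geq 2$ then the annular cycles span the cycle space of $G$.
\end{lemma}

\begin{proof}
The graph $G$ is connected, has no bridge and has valence at most three.
So any proper connected subgraph with all valences at least two has an \emph{ear}: a path outside it joining two distinct vertices of it.

Suppose that a non-zero functional $f$ vanishes on all annular cycles.
Choose an embedded cycle $z_1$ with $f(z_1) = 1$ and attach an ear to get a theta graph $\Theta$.
Exactly one other cycle $z_2$ of $\Theta$ has $f(z_2) = 1$.
The discs bounded by $z_1$ and $z_2$ lie on the two sides of the path $m = z_1 \cap z_2$.
Hence no other edge meets $m$, and every other embedded cycle through $m$ is annular.

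As $r \geq 3$, the graph $\Theta$ has an ear.
Its endpoints divide the cycle $z_1 + z_2$ into two paths, which form cycles $z_3$ and $z_4$ with the ear.
The endpoints are also joined by an embedded path in $\Theta$ through $m$, which forms an annular cycle with the ear.
This cycle differs from each of $z_3$ and $z_4$ by $z_1$ or $z_2$, and so $f(z_3) = f(z_4) = 1$.
Thus $z_1, \ldots, z_4$ bound four once-punctured discs, and each of their edges lies on two of them.
So $S$ is the four-times punctured sphere, which has complexity one.
\end{proof}

\begin{proposition}
\label{prop:linear}
Suppose that $\xi(S) \geq 2$, that $\phi \colon \pol(S) \to \pol(S')$ is an embedding and that $\psi$ is given by the label lemma.
There is a multiarc $C$ such that $\phi(P) = C \sqcup \psi(P)$ for every bridgeless $P \in \pol(S)$.
Moreover, $\psi \colon \calN(S) \to \calA(S'_C)$ is linear.
\end{proposition}

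\begin{proof}
Let $z$ be an annular cycle of a bridgeless triangulation $\calT$.
Put $\sigma = \calT - z$ and $u_\sigma = u + \sum_{\alpha \in \sigma} \epsilon(\alpha) \one_{\psi(\alpha)}$.
Infinitely many arcs $\beta$ join the two boundary components of the annulus of $S_\sigma$.
For each of them $\sigma \cup \{\beta\}$ is a polygonalisation and
\[ \one_{\phi(\sigma \cup \{\beta\})} = u_\sigma + \epsilon(\beta) \one_{\psi(\beta)}. \]
As $\phi$ is injective, $\psi(\beta)$ takes infinitely many values outside the support of $u_\sigma$.
It follows that $u_\sigma = \one_\tau$ for a multiarc $\tau$ that is disjoint from infinitely many arcs.
So no subset of $\tau$ is a polygonalisation.
Hence $\epsilon(\beta) = 1$ for every such $\beta$, and in particular for every $\beta \in z$.
By Lemmas~\ref{lem:bridgeless} and~\ref{lem:annular}, every non-separating arc lies in an annular cycle of some bridgeless triangulation.
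Thus $\epsilon = 1$ on $\calN(S)$.

If $\alpha \in \calT$ then $\psi(\alpha)$ lies in neither $\phi(\calT - \{\alpha\})$ nor $\psi(\calT - \{\alpha\})$.
So $u$ vanishes on $\psi(\calN(S))$.
Elsewhere it agrees with $\one_{\phi(\calT)}$.
Therefore $u = \one_C$ for a multiarc $C$, which proves the first claim.
It also shows that $\psi$ sends bridgeless multiarcs to multiarcs of $S'_C$.

Consider the surjections $A \colon \FF^\calT \to H(S)$ and $A' \colon \FF^\calT \to H(S'_C)$ that send $\alpha$ to $[\alpha]$ and to $[\psi(\alpha)]$.
For $z$ as above, $\tau = C \cup \psi(\sigma)$ is not a polygonalisation.
So some non-zero functional $f$ on $H(S'_C)$ vanishes on $\langle \psi(\sigma) \rangle$.
For $\alpha \in z$, the multiarc $\tau \cup \{\psi(\alpha)\}$ is a polygonalisation and so $f[\psi(\alpha)] = 1$.
Thus $f \circ A'$ is the pairing with $z$.
By Lemma~\ref{lem:annular}, every element of $\ker A'$ is orthogonal to the whole cycle space, that is, $\ker A' \subseteq \ker A$.
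On the other hand $\dim H(S'_C) \leq r$, since the image of a minimal polygonalisation spans it.
So the kernels are equal and $A' = L_\calT \circ A$ for an isomorphism $L_\calT$.

If $\calT \cap \calT'$ is a polygonalisation then $L_\calT$ and $L_{\calT'}$ agree on a spanning set.
By Lemma~\ref{lem:bridgeless}, $L_\calT$ does not depend on $\calT$.
\end{proof}

\subsection{Linear maps}

\begin{lemma}[Polygon lemma]
\label{lem:polygon}
Let $\psi \colon \calN(S) \to \calA(\Sigma)$ be linear and let $\sigma$ be a bridgeless multiarc.
If at most one component of $S_\sigma$ is not a polygon then the same holds for $\Sigma_{\psi(\sigma)}$.
\end{lemma}

\begin{proof}
The map $L$ induces an isomorphism $H(S_\sigma) \to H(\Sigma_{\psi(\sigma)})$, and we may assume that these spaces are non-zero.
Let $Q$ be a minimal polygonalisation of the component of $S_\sigma$ of positive rank.
The classes of $\psi(Q)$ form a basis of $H(\Sigma_{\psi(\sigma)})$, so every component of positive rank contains an arc of $\psi(Q)$.

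Let $\alpha, \beta \in Q$ be distinct.
Each appears as two sides of the polygon of $Q$, and some diagonal $\delta$ separates both pairs.
Both $[\alpha]$ and $[\beta]$ occur when $[\delta] \in H(S_\sigma)$ is written in the basis $Q$.
Hence $\delta \in \calN(S)$, and both $[\psi(\alpha)]$ and $[\psi(\beta)]$ occur in $[\psi(\delta)]$.
This class lies in the summand of the component containing $\psi(\delta)$.
So $\psi(\alpha)$ and $\psi(\beta)$ both lie in that component.
\end{proof}

Taking $\sigma = \emptyset$, we see that in Proposition~\ref{prop:linear} exactly one component of $S'_C$ is not a polygon.
It contains all of $\psi(\calN(S))$.

\begin{lemma}
\label{lem:descent}
Suppose that $r \geq 2$, that $\Sigma$ is connected and that $\psi \colon \calN(S) \to \calN(\Sigma)$ is linear.
Then $\bar\psi(\bar\alpha) = \overline{\psi(\alpha)}$ defines a linear map $\bar\psi \colon \calN(\bar{S}) \to \calN(\bar\Sigma)$.
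\end{lemma}

\begin{proof}
First suppose that $\alpha, \alpha' \in \calN(S)$ are distinct and disjoint, and that together with some boundary segments they bound a polygon.
Their images have the same non-zero class.
So they are equal, or they cut $\Sigma$ into two pieces, each having both arcs as a side exactly once.
One piece is a polygon by the polygon lemma.
In either case $\overline{\psi(\alpha)} = \overline{\psi(\alpha')}$.

In general, two lifts of an arc are related by an isotopy in which the endpoints slide along $\partial S$.
At each moment, push the endpoints forwards along $\partial S$ to the next marked points.
For a generic isotopy, the resulting arc changes only when one endpoint passes a marked point.
Disjoint parallel copies taken just before and just after this moment can be pushed forwards together, and give a pair as in the first paragraph.
So $\bar\psi$ is well defined.
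It is linear because the map \eqref{eq:section} preserves disjointness and classes.
\end{proof}

\subsection{Triangles}

In this subsection $X$ and $X'$ are surfaces without boundary, of rank $r \geq 3$, and $\psi \colon \calN(X) \to \calN(X')$ is linear.
By a \emph{triangle} we mean a triangle of some bridgeless triangulation.

The classes of the sides of a triangle $\Delta$ are non-zero and sum to zero, so they span a plane $V(\Delta)$.
The images of these sides cut $X'$ into two pieces of total rank $r - 2 > 0$.
By the polygon lemma exactly one piece is a polygon, and it is a triangle $\psi(\Delta)$.
The same count shows that a triangle is determined by its sides.
The \emph{sign} of $\Delta$ records whether $\psi$ preserves or reverses the cyclic order of its sides.

The two triangles adjacent to an arc $\alpha$ in a bridgeless triangulation are \emph{independent along $\alpha$} if their planes are different.

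\begin{lemma}[Flip lemma]
\label{lem:flip}
Suppose that $\psi$ is injective on a bridgeless triangulation $\calT$.
\begin{enumerate}
\item If all triangles of $\calT$ have the same sign then there is a homeomorphism $h_\calT \colon X \to X'$, unique up to isotopy, that agrees with $\psi$ on $\calT$.
\item If two triangles of $\calT$ are independent along $\alpha$ then the triangulation $\calT'$ obtained by flipping $\alpha$ is bridgeless.
If $\psi$ is also injective on $\calT'$ then $\psi(\calT')$ is obtained from $\psi(\calT)$ by flipping $\psi(\alpha)$, and the two triangles have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiarc $\psi(\calT)$ has $3r - 3$ arcs and so is a triangulation.
As triangles are determined by their sides, $\psi$ is a bijection from the triangles of $\calT$ to those of $\psi(\calT)$.
Map each $\Delta$ to $\psi(\Delta)$ by a homeomorphism that agrees with $\psi$ on its sides.
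These homeomorphisms are unique up to isotopy, and if they all preserve or all reverse orientation then they can be glued.
This proves (1).

For (2), let the triangles have sides $\alpha, \beta, \gamma$ and $\alpha, \beta', \gamma'$, where $\beta$ and $\beta'$ meet at a corner of the quadrilateral that they form.
The other diagonal $\delta$ has class $[\beta] + [\beta']$, which by independence is neither $0$ nor $[\alpha]$.
So $\calT'$ is bridgeless and $\psi(\delta) \neq \psi(\alpha)$.
If $\psi(\calT')$ is a triangulation then $\psi(\delta)$ must be the other diagonal of the quadrilateral about $\psi(\alpha)$.
Its class is $L([\beta] + [\beta'])$, which differs from $L([\beta] + [\gamma'])$.
Hence $\psi(\beta)$ and $\psi(\beta')$ meet at a corner, and the signs agree.
\end{proof}

Let $\Gamma_\alpha$ be the graph whose vertices are the triangles with side $\alpha$ and whose edges are the pairs that are independent along $\alpha$.

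\begin{lemma}
\label{lem:gamma}
If $r \geq 4$ then $\Gamma_\alpha$ is connected for every $\alpha \in \calN(X)$.
\end{lemma}

\begin{proof}
The surface $Y = X_\alpha$ has two boundary segments $\alpha^+$ and $\alpha^-$.
A \emph{ray} from $\alpha^\pm$ is an embedded path in $Y$, with interior in $Y^\circ$, from the midpoint of $\alpha^\pm$ to a marked point.
If its class in $H(Y) = H(X)/\langle \alpha \rangle$ is non-zero, then thickening its union with $\alpha^\pm$ gives a triangle on $\alpha^\pm$.
The plane of this triangle is spanned by $[\alpha]$ and a preimage of that class.
By Lemma~\ref{lem:bridgeless}, disjoint rays from $\alpha^+$ and $\alpha^-$ with distinct non-zero classes give an edge of $\Gamma_\alpha$.

We claim that two disjoint rays from $\alpha^+$ with distinct non-zero classes give triangles with a common neighbour.
Cutting $Y$ along them leaves a connected surface of rank $r - 3 \geq 1$.
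Each of its boundary components contains a copy of a marked point of $Y$, and $\alpha^-$ is one of its boundary segments.
Take a minimal polygonalisation of this surface and, in its polygon, a ray from $\alpha^-$ that separates two identified sides.
This ray is disjoint from the given two and its class is not in their span.
The claim follows.

Let $Q$ be a minimal polygonalisation of $Y$.
The rays from $\alpha^+$ to the vertices of its polygon are pairwise disjoint, and their classes span $H(Y)$.
As $\dim H(Y) \geq 3$, for any two of them there is a third whose class is outside their span.
By the claim, all triangles on $\alpha^+$ inside this polygon lie in one component of $\Gamma_\alpha$.
So if two bridgeless triangulations containing $\alpha$ intersect in a polygonalisation, then their triangles on $\alpha^+$ lie in one component.
By Lemma~\ref{lem:bridgeless}, all triangles on $\alpha^+$ lie in one component.
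The same holds for $\alpha^-$, and the claim gives an edge between the two families.
\end{proof}

\begin{proposition}
\label{prop:homeo}
If $r \geq 4$ then $\psi$ is induced by a homeomorphism $X \to X'$.
\end{proposition}

\begin{proof}
A triangle $\Delta$ with side $\alpha$ determines a bijection between the co-orientations of $\alpha$ and of $\psi(\alpha)$: the one pointing into $\Delta$ goes to the one pointing into $\psi(\Delta)$.
Suppose that $\Delta$ and $\Delta'$ are independent along $\alpha$.
Their images have different planes and pairwise disjoint sides, and so lie on opposite sides of $\psi(\alpha)$.
Thus $\Delta$ and $\Delta'$ determine the same bijection.
By Lemma~\ref{lem:gamma}, this bijection depends only on $\alpha$.

Let $\calT$ be a bridgeless triangulation.
It follows that each arc of $\psi(\calT)$ has the image of a triangle of $\calT$ on both sides.
Hence $\psi(\calT)$ is a triangulation, and counting arcs shows that $\psi$ is injective on $\calT$.
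The flip lemma and Lemma~\ref{lem:gamma} now show that any two triangles with a common side have the same sign.
So $h_\calT$ exists for every $\calT$.

If $\calT \cap \calT'$ is a polygonalisation then $h_\calT$ and $h_{\calT'}$ have the same effect on its co-oriented arcs and on the orientation of $X$.
They are therefore isotopic, by the Alexander method \cite[Section~2.3]{FM}.
Lemma~\ref{lem:bridgeless} completes the proof.
\end{proof}

\section{The embeddings of \texorpdfstring{$\pol(S)$}{P(S)}}

It remains to compare weights.
Let $\Sigma$ have rank at least two, and fix an oriented \emph{reference arc} $\beta \in \calN(\Sigma)$ starting at an end $e$.
The oriented arcs of $\bar\Sigma$ starting at $e$ are cyclically ordered by their geodesic representatives, and homeomorphisms preserve or reverse this order.
Deleting $\bar\beta$ leaves a linear order $<$.

\begin{lemma}[Position lemma]
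\label{lem:position}
Each oriented $\alpha \in \calN(\Sigma)$ starting at $e$ with $\bar\alpha \neq \bar\beta$ has a \emph{position} $\pos(\alpha) \in \ZZ$ such that:
\begin{enumerate}
\item if $\alpha$ is disjoint from $\beta$ then $0 \leq \pos(\alpha) \leq w(e)$;
\item if $\alpha$ and $\alpha'$ are disjoint and $\bar\alpha < \bar\alpha'$ then $\pos(\alpha) \leq \pos(\alpha')$; and
\item $\alpha$ is determined by $\bar\alpha$, its position, and the position of its reverse with respect to any fixed reference arc.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ is a puncture then set $\pos = 0$.
Otherwise, fix a boundary line $\ell$ over $e$ in the universal cover of $\Sigma$ minus its punctures.
Call the other boundary lines and the lifts of the punctures \emph{targets}.
Seen from $\ell$, they are linearly ordered.
Number the marked points of $\ell$ by $\ZZ$ in the same direction.
The stabiliser of $\ell$ has a generator $\tau$ that adds $w(e)$ to these numbers and increases targets.
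An oriented arc of $\bar\Sigma$ starting at $e$ corresponds to a $\tau$--orbit of targets, compatibly with the cyclic order.

We may assume that a path covering $\beta$ runs from $0 \in \ell$ to a target $t_0$.
Exactly one path covering $\alpha$ runs from $\ell$ to a target between $t_0$ and $\tau t_0$.
Let $\pos(\alpha)$ be its starting point.
Paths from $x$ and $x'$ to targets $t < t'$ must cross if $x > x'$, which gives (1) and (2).
The data in (3) determine both endpoints of a path covering $\alpha$.
\end{proof}

\begin{theorem}
\label{thrm:main}
Suppose that $\xi(S) \geq 2$ and that $\phi \colon \pol(S) \to \pol(S')$ is an embedding.
Then there is a multiarc $C$ cutting $S'$ into a connected surface $\Sigma$ and possibly some polygons, and a homeomorphism $h \colon S^\circ \to \Sigma^\circ$, such that:
\begin{enumerate}
\item $\phi(P) = C \cup \{\psi(\alpha) : \alpha \in P\}$ whenever $P$ has no separating arc, where $\psi(\alpha)$ is an arc of $\Sigma$ that is properly isotopic to $h(\alpha)$ in $\Sigma^\circ$; and
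\item $h$ does not decrease the weight of any end.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:linear} and Lemmas~\ref{lem:polygon} and~\ref{lem:descent} give $C$, $\Sigma$ and a linear map $\bar\psi \colon \calN(\bar{S}) \to \calN(\bar\Sigma)$.
It is induced by a homeomorphism $h$, by Proposition~\ref{prop:homeo} if $r \geq 4$ and by Proposition~\ref{prop:torus} if $(g,n) = (1,2)$.
This proves (1).

As $\psi$ is injective on a bridgeless triangulation, $E(\Sigma) \geq E(S)$.
This proves (2) when $n = 1$.
So let $B$ be a boundary component of $S$ and let $e$ be a different end.
Choose a non-separating arc $\beta$ from $e$ to itself if $g \geq 1$, and from $e$ to a third end if $g = 0$.
Let $\mathcal{B}$ be the non-empty set of arcs from $e$ to $B$ that are disjoint from $\beta$.
We use $h$ to transfer orientations of arcs, and measure positions at $h(e)$ with respect to $\psi(\beta)$.
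By Lemma~\ref{lem:position}(1) there is an $\alpha \in \mathcal{B}$ that maximises $\pos(\psi(\alpha))$.

Let $c$ be a curve parallel to the boundary component of $S_\beta$ on which $\alpha$ starts.
It crosses $\alpha$ once.
It is not peripheral in $S^\circ$, as it is non-separating if $g \geq 1$ and separates two ends from at least three others if $g = 0$.
So the Dehn twist $T_c$ moves $\bar\alpha$, while it fixes $\bar\beta$ and preserves the order at $e$.
Hence one arc $\alpha'$ among $T_c^{\pm 1}(\alpha)$ satisfies $h(\bar\alpha) < h(\bar\alpha')$.
This arc lies in $\mathcal{B}$ and is disjoint from $\alpha$.

Slide the endpoint of $\alpha'$ around $B$, away from $\alpha$, across $j$ boundary segments.
For $0 \leq j \leq w(B)$ this gives distinct lifts $\alpha_j \in \mathcal{B}$ of $\bar\alpha'$ that are disjoint from each other and from $\alpha$.
By Lemma~\ref{lem:position}(2) and maximality, the arcs $\psi(\alpha_j)$ all have the same position at $h(e)$.
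They are distinct by the label lemma.
By Lemma~\ref{lem:position}(3), their reverses therefore have distinct positions at $h(B)$ with respect to the reverse of $\psi(\alpha)$.
These $w(B) + 1$ positions lie between $0$ and $w(h(B))$, which proves (2).
\end{proof}

\begin{remark}
\label{rem:separating}
Separating arcs cannot be included in (1).
Suppose that $\partial S \neq \emptyset$ and form $S'$ by gluing a square to $S$ along a boundary segment $\gamma$.
Fix a separating arc $\alpha$ of $S$ and a diagonal $\delta$ of the square.
Adding $\gamma$ to each polygonalisation, and replacing $\alpha$ by $\delta$ wherever it occurs, defines an embedding because $[\alpha] = 0$.
\end{remark}

\begin{theorem}
\label{thrm:criterion}
Suppose that $\xi(S) \geq 2$.
Then $\pol(S)$ embeds in $\pol(S')$ if and only if cutting $S'$ along some (possibly empty) multiarc gives an enlargement of $S$.
When $\partial S = \emptyset$ this happens if and only if $g \leq g'$ and $g + n \leq g' + n'$, where $S'$ has genus $g'$ and $n'$ ends.
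\end{theorem}

\begin{proof}
If $S'_C$ is an enlargement of $S$ then $\pol(S)$ embeds in $\pol(S'_C)$ by Proposition~\ref{prop:slit}, and this embeds in $\pol(S')$ by adding $C$.
Conversely, the surface $\Sigma$ in Theorem~\ref{thrm:main} is an enlargement of $S$.
If $S'_C$ is disconnected then some arc of $C$ has $\Sigma$ on one side and a polygon on the other.
Deleting this arc from $C$ absorbs the polygon and only increases a weight of $\Sigma$.
Repeat until no polygon is left.

If $\partial S = \emptyset$ then every surface of genus $g$ with $n$ ends is an enlargement of $S$.
Cutting along a non-separating arc changes $(g', n')$ to $(g', n' - 1)$ if the arc joins different ends, and to $(g' - 1, n' + 1)$ otherwise.
The first move is available when $n' \geq 2$ and the second when $g' \geq 1$.
These moves lead to $(g,n)$ exactly when the two inequalities hold.
\end{proof}

\section{Immersions in equal dimension}

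In the next two lemmas $\phi \colon \pol(S) \to \pol(S')$ is an immersion, $F = F(S) \geq 3$ and $F(S') \leq F$.
We use the notation of the label lemma.

\begin{lemma}
\label{lem:minimal}
If $P$ is a minimal polygonalisation then so is $\phi(P)$.
There is a unique combinatorial isomorphism $h_P$ between their polygons that agrees with $\psi$ on diagonals.
\end{lemma}

\begin{proof}
The polygon of $P$ has $F + 2$ sides, so $2 \deg(P) = F^2 + F - 2$.
Suppose that $\phi(P)$ has $k \geq 2$ polygons, with $f_1 + 2, \ldots, f_k + 2$ sides, so that $\sum f_i \leq F$.
An edge at $\phi(P)$ adds a diagonal or removes an arc, and each arc accounts for two sides.
Hence
\[ F^2 + F - 2 \leq 2 \deg(\phi(P)) \leq \sum f_i (f_i + 2) \leq F^2 + 2, \]
and so $F \leq 4$.
If $F = 4$ then equality holds throughout, which requires a pentagon and a triangle that share four arcs.
This is impossible.
If $F = 3$ then $\phi(P)$ has one square and one triangle.
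Whenever two edges at $\phi(P)$ span a $4$--cycle, one then adds an arc and the other removes one.
This is also impossible, since the five edges at $P$ can be cyclically ordered so that consecutive ones span $4$--cycles.

So $\phi(P)$ is minimal, and comparing degrees shows that its polygon has $F + 2$ sides.
Thus $\psi$ is a bijection between the diagonals of the two polygons.
It sends disjoint pairs to disjoint pairs and so, by counting, crossing pairs to crossing pairs.
It is classical that such a bijection comes from a unique isomorphism of polygons \cite{Lee}.
Indeed, the diagonals that cut off a single vertex are those that cross the fewest others.
Two of them cross exactly when their vertices are adjacent, and any diagonal crosses exactly those that cut off its endpoints.
\end{proof}

Every arc labels an edge and so is a diagonal of some minimal polygonalisation.
It follows that $\epsilon = 1$ everywhere.

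\begin{lemma}
\label{lem:pairing}
Suppose that $S$ is not the once-punctured triangle, that $P$ is minimal and that $\alpha \in P$.
Then $\psi(\alpha) \in \phi(P)$, and $h_P$ sends the two sides labelled $\alpha$ to the two sides labelled $\psi(\alpha)$.
\end{lemma}

\begin{proof}
Identify the two polygons using $h_P$.
The sides labelled $\alpha$ divide the vertices into two intervals $U$ and $V$.
For a diagonal $\delta$, we can remove $\alpha$ from $P \cup \{\delta\}$ if and only if $\delta$ joins $U$ to $V$.
In that case we can remove $\psi(\alpha)$ from $\phi(P) \cup \{\psi(\delta)\}$, and $\psi(\alpha) \neq \psi(\delta)$ as $\phi$ is an immersion.
So $\psi(\alpha) \in \phi(P)$, and its sides divide the vertices into intervals $U'$ and $V'$ such that
\begin{equation}
\label{eq:cut}
\textrm{every diagonal between $U$ and $V$ also runs between $U'$ and $V'$.}
\end{equation}
If $|U|, |V| \geq 2$ then, as there are at least five vertices, the diagonals between $U$ and $V$ form a connected graph on all of the vertices.
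So the two partitions agree.

Otherwise, number the vertices cyclically by $\ZZ/(F+2)$ so that $U = \{0\}$ and $0 \in U'$.
The vertex $0$ is a puncture, and \eqref{eq:cut} gives $U' \subseteq \{-1, 0, 1\}$.
By symmetry, suppose for a contradiction that $1 \in U'$.
Put $\tau = \phi(P) - \{\psi(\alpha)\}$.

Suppose that $F \geq 4$.
The diagonal $\eta$ from $1$ to $3$ joins $U'$ to $V'$, so $\tau \cup \{\psi(\eta)\}$ is a polygonalisation.
Let $P_1$ be obtained from $P$ by replacing $\alpha$ with the diagonal $\delta$ from $0$ to $4$.
Then $\phi(P_1) = \tau \cup \{\psi(\delta)\}$.
In the polygon of $P_1$ the sides labelled $\delta$ are adjacent, and $\eta$ is a diagonal with no endpoint on them.
By \eqref{eq:cut} for $P_1$ and $\delta$, the diagonal $\psi(\eta)$ does not separate the sides labelled $\psi(\delta)$.
So $\tau \cup \{\psi(\eta)\}$ is not a polygonalisation, a contradiction.

If $F = 3$ then $S$ is the twice-punctured monogon and $P = \{\alpha, \beta\}$.
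Suppose that $\alpha$ joins the punctures.
The sides then read $\alpha, \alpha, \beta, \partial S, \beta$, and by the first paragraph those labelled $\beta$ are also labelled $\psi(\beta)$.
Since $1 \in U'$, one of them is labelled $\psi(\alpha)$.
So $\psi(\alpha) = \psi(\beta)$, contradicting the label lemma.
If $\alpha$ does not join the punctures, then replace it with the diagonal that does.
This leaves $\tau$ unchanged, so $S'_\tau$ is a once-punctured polygon by the case just treated.
Hence the sides labelled $\psi(\alpha)$ are adjacent, contradicting $0, 1 \in U'$ and $2, 3 \in V'$.
\end{proof}

\begin{theorem}
\label{thrm:immersion}
Suppose that $F(S) \geq 3$, that $S$ is not the once-punctured triangle and that $F(S') \leq F(S)$.
Then every immersion $\pol(S) \to \pol(S')$ is a standard embedding.
In particular, every immersion $\pol(S) \to \pol(S)$ is induced by a unique element of $\EMod(S)$.
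\end{theorem}

\begin{proof}
Let $P$ be minimal and put $C = \phi(P) - \psi(P)$.
By Lemma~\ref{lem:pairing} we have $u = \one_C$, so $C$ does not depend on $P$.
Moreover, $h_P$ glues up to a homeomorphism $h_P \colon S \to S'_C$ that agrees with $\psi$ on the arcs and diagonals of $P$.

Suppose that $P'$ is minimal and is obtained by replacing one arc of $P$ with a diagonal $\delta$.
Then $h_{P'}^{-1} h_P$ fixes every arc and diagonal of $P \cup \{\delta\}$.
One of the two polygons of $P \cup \{\delta\}$ has at least four sides.
It is preserved, together with each of its diagonals and its unique side labelled $\delta$.
So $h_{P'}^{-1} h_P$ is the identity on this polygon up to isotopy, and hence on the other one too.

Any two minimal polygonalisations are joined by a sequence of such replacements, by the exchange property for bases and the connectivity of $\pol(S)$.
So all of the $h_P$ are isotopic to one homeomorphism $h$.
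It induces $\psi$, and therefore $\phi(Q) = C \cup h(Q)$ for all $Q$.
It is unique by Lemma~\ref{lem:minimal}.
If $S' = S$ then $|C| = E(S') - E(S) = 0$.
\end{proof}

\begin{corollary}
\label{cor:dichotomy}
Suppose that $\xi(S) \geq 2$ and that $\pol(S)$ embeds in $\pol(S')$.
Either $F(S') = F(S)$ and every embedding is standard, or $F(S') > F(S)$ and there are uncountably many non-standard embeddings.
\end{corollary}

\begin{proof}
Cutting preserves $F$ and slitting raises it by one.
So the enlargement in Theorem~\ref{thrm:criterion} is obtained by slitting $F(S') - F(S) \geq 0$ times.
Now apply Theorem~\ref{thrm:immersion} or Proposition~\ref{prop:slit}, noting that there are only countably many standard embeddings.
\end{proof}

\appendix

\section{Tori with two ends}

Here we treat the one case of Theorem~\ref{thrm:main} that is not covered by Proposition~\ref{prop:homeo}.

\begin{proposition}
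\label{prop:torus}
Suppose that $(g,n) = (1,2)$, that $\Sigma$ is connected and that $\psi \colon \calN(S) \to \calN(\Sigma)$ is linear and injective on every bridgeless multiarc.
Then $\bar\psi$ is induced by a homeomorphism.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be the punctures of $\bar{S}$.
Call an arc from $x$ to $y$ a \emph{spoke}, and any other non-separating arc a \emph{loop}.
A \emph{frame} is a pair $\lambda, \mu$ of disjoint loops at $x$ with different classes.
It cuts $\bar{S}$ into a square containing $y$, and adding the four spokes in this square gives a triangulation.
The six arcs of this triangulation have distinct non-zero classes, and this remains true after flipping any spoke.
So $\bar\psi$ is injective on all five of these triangulations.
The two triangles at each spoke are independent.
By the flip lemma, one homeomorphism $h_{\lambda, \mu}$ agrees with $\bar\psi$ on all five.

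Call two frames adjacent if their union consists of three disjoint loops with distinct classes.
Their triangulations then have a common flip, so they give the same homeomorphism.
To see that adjacency connects all frames we use Putman's trick \cite{Putman}.
The orientation-preserving pure mapping class group acts transitively on frames.
It is generated by the twists about the two curves parallel to $\lambda$ and one curve parallel to $\mu$ \cite{Gervais}, and each of these twists takes the frame $\lambda, \mu$ to an adjacent one.
Hence a single homeomorphism $h_x$ agrees with $\bar\psi$ on all spokes and all loops at $x$.
Define $h_y$ in the same way.

Suppose that $\iota = h_x^{-1} h_y$ is non-trivial.
It fixes every spoke.
Any loop $\lambda$ is a short diagonal of a hexagon, with opposite sides identified, cut out by three spokes.
The only non-trivial symmetry of a hexagon that preserves each pair of opposite sides is the half-turn.
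So $\iota$ is an involution that exchanges $x$ and $y$, and $\iota(\lambda)$ is disjoint from $\lambda$.
Put $\Psi = \psi \circ s$, with $s$ as in \eqref{eq:section}.
For every loop $\lambda$ at $x$, the arcs $\Psi(\lambda)$ and $\Psi(\iota \lambda)$ are then \emph{distinct} lifts of $h_x(\lambda)$.

Choose an oriented loop $\lambda$ at $x$, a spoke $\beta$ disjoint from it, and a curve $c$ that crosses $\lambda$ once and misses $\beta$.
The loops $\lambda_k = T_c^k(\lambda)$ form a strictly monotone sequence in the order at $x$ determined by $\beta$.
Each pair $\lambda_k, \lambda_{k+1}$ is a frame, and one of its spokes $\beta_k$ leaves $x$ between them.
As $\iota$ fixes spokes, $\beta_k$ is also disjoint from $\iota \lambda_k$ and $\iota \lambda_{k+1}$, and $\beta$ is disjoint from every $\lambda_k$ and $\iota \lambda_k$.
Orient both $\Psi(\lambda_k)$ and $\Psi(\iota \lambda_k)$ as lifts of $h_x(\lambda_k)$, and let $a_k$ and $b_k$ be their positions with respect to $\Psi(\beta)$.
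By the position lemma these are bounded, and either
\[ a_k, b_k \leq \pos(\Psi(\beta_k)) \leq a_{k+1}, b_{k+1} \]
for all $k$ or the reverse inequalities hold for all $k$.
So $a_k = b_k$ for large $k$.
The same argument applies to the other orientation of $\lambda$.
By Lemma~\ref{lem:position}(3), $\Psi(\lambda_k) = \Psi(\iota \lambda_k)$ for large $k$, a contradiction.
Hence $h_x = h_y$, and this homeomorphism induces $\bar\psi$.
\end{proof}

\section{Exceptional surfaces}
\label{sec:exceptions}

\subsection{The once-punctured triangle}

The polygonalisation complex of this surface consists of three subdivided pentagons around a vertex.
The same configuration appears in the complex of the annulus with weights $2$ and $1$; both are drawn in \cite[Table~1]{BDT}.
The two surfaces have $F = 3$.
The resulting embedding is not standard, since the annulus has no puncture.

\subsection{The one-holed torus}

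Let $S_k$ be the torus with a single end, of weight $k \geq 1$.
It has complexity one.

\begin{proposition}
There is an embedding $\pol(S_1) \to \pol(S_{15})$ for which conclusion (1) of Theorem~\ref{thrm:main} fails.
\end{proposition}

\begin{proof}
The arcs of $\bar{S}_k$ are the slopes, and distinct slopes are disjoint when they are Farey neighbours.
Let $D = \frac{1}{3} \ZZ[\frac{1}{2}]$.
Identify the slopes with $D/\ZZ$, preserving the cyclic order, so that neighbours are consecutive multiples of some $\delta = 2^{-j}/3$ with $j \geq 0$.
Doubling then sends neighbours to neighbours.

In the proof of the position lemma, the targets of non-separating arcs are identified with $D$ so that $\tau(t) = t + 2$.
The two orientations of an arc have targets $t$ and $t + 1$.
Recording the corresponding starting points describes the non-separating arcs of $S_k$ as the triples
\[ (t; y, z) \in D \times \ZZ^2 \ \textrm{with} \ y \leq z \leq y + k, \quad \textrm{modulo} \quad (t; y, z) = (t + 1; z, y + k). \]
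If $t < t' < t + 1$ represent neighbouring slopes then $(t; y, z)$ and $(t'; y', z')$ are disjoint if and only if $y \leq y' \leq z \leq z' \leq y + k$.
Two arcs that differ by moving one endpoint one step are also disjoint.

Every arc of $S_1$ is $\alpha_\theta = (\theta; 0, 0)$ for a unique $\theta \in D$.
The disjoint pairs are $\{\alpha_\theta, \alpha_{\theta + 1}\}$ and, when $\theta$ is a multiple of $\delta = 2^{-j}/3$, the pairs $\{\alpha_\theta, \alpha_{\theta + \delta}\}$ and $\{\alpha_\theta, \alpha_{\theta + \delta - 1}\}$.
Define an arc of $S_{15}$ by $\psi(\alpha_\theta) = (2\theta; y, z)$, where
\[ y = \lfloor 15 \theta \rfloor - \lfloor \theta/2 \rfloor \quad \textrm{and} \quad z = \lfloor 15 \theta \rfloor - \lfloor (\theta + 1)/2 \rfloor + 7. \]
Both $y$ and $z$ are non-decreasing in $\theta$, and $z - y \in \{6, 7\}$.

The arc $\psi(\alpha_{\theta + 1})$ is $(2\theta; y - 1, z)$ or $(2\theta; y, z - 1)$ and so is disjoint from $\psi(\alpha_\theta)$.
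The arcs $\psi(\alpha_{\theta + \delta})$ and $\psi(\alpha_{\theta + \delta - 1})$ have the form $(2\theta + 2\delta; y', z')$, where $y' - y$ and $z' - z$ lie between $0$ and $6$.
So they too are disjoint from $\psi(\alpha_\theta)$.

If $\psi(\alpha_{\theta'}) = \psi(\alpha_\theta)$ then $2\theta' - 2\theta$ is an integer.
It is even, because adding one to $t$ replaces $z - y$ by $15 - (z - y) \in \{8, 9\}$.
The description of $\psi(\alpha_{\theta + 1})$ then gives $\theta' = \theta$.
So $\psi$ is injective.

A bridgeless multiarc of $S_k$ is a polygonalisation exactly when it has at least two slopes.
Hence $P \mapsto \psi(P)$ is an embedding.
No arc belongs to all of its values, so $C$ would have to be empty.
However, the induced map on slopes is two-to-one and so does not come from a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aramayona} J.~Aramayona, \emph{Simplicial embeddings between pants graphs}, Geom. Dedicata \textbf{144} (2010), 115--128.

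\bibitem{AKP} J.~Aramayona, T.~Koberda and H.~Parlier, \emph{Injective maps between flip graphs}, Ann. Inst. Fourier \textbf{65} (2015), 2037--2055. arXiv:1409.7046.

\bibitem{BDT} M.~C. Bell, V.~Disarlo and R.~Tang, \emph{Cubical geometry in the polygonalisation complex}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 1--22. Numbering follows arXiv:1612.04466.

\bibitem{BS} J.~S. Birman and C.~Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gervais} S.~Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology \textbf{40} (2001), 703--725.

\bibitem{IM} E.~Irmak and J.~D. McCarthy, \emph{Injective simplicial maps of the arc complex}, Turkish J. Math. \textbf{34} (2010), 339--354.

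\bibitem{Lee} C.~W. Lee, \emph{The associahedron and triangulations of the $n$-gon}, European J. Combin. \textbf{10} (1989), 551--560.

\bibitem{PW} H.~Parlier and A.~Weber, \emph{Geometric simplicial embeddings of arc-type graphs}, arXiv:1902.11279.

\bibitem{Putman} A.~Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. \textbf{54} (2008), 287--301.

\bibitem{RS} K.~Rafi and S.~Schleimer, \emph{Covers and the curve complex}, Geom. Topol. \textbf{13} (2009), 2141--2162.

\bibitem{Shinkle} E.~Shinkle, \emph{Finite rigid sets in flip graphs}, arXiv:2010.05363.

\end{thebibliography}

\end{document}
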